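# Inverse cascade on the hyperbolic plane: a harmonic condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at all distances, the mode of the velocity correlation function that stores the energy of forced turbulence on a plane of curvature $-R^{-2}$. Falkovich and Gawędzki proposed that this mode consists of thin vortical rings. We show that no homogeneous random flow has the correlations they proposed. If the energy grows linearly in time and the enstrophy grows more slowly, as it must at fixed viscosity, the growing mode is irrotational. Its correlation at distance $\delta$ is proportional to $\cosh^{-2}(\delta/2R)$, and the corresponding energy current is proportional to $\tanh(\delta/2R)$. For spatially periodic flows with the Hodge viscous term, we also prove the linear growth, which was previously postulated. Under an explicit condition on the force, verified in four settings, it occurs almost surely, from rest, at every positive viscosity. In three of these settings the growth rate is equal or arbitrarily close to the injection rate.

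## 1. Introduction

A two-dimensional fluid stirred on a short scale sends enstrophy to shorter scales and energy to longer ones [1]. On the infinite flat plane the energy density is then expected to grow linearly in time, with a growing part of the velocity correlation that is constant in space. Little of this has been derived from the equations of motion. The rigorous flux laws of [2], for example, rest on an assumption about the dissipation.

Falkovich and Gawędzki [3] asked what replaces the constant mode on the hyperbolic plane $\mathbb H$. They postulated that the covariance of the stream function behaves at long times as $t\Psi_0+\Psi_{stat}$, and studied both terms through a formal scaling limit and an extrapolation. They found that velocities stay anticorrelated at arbitrarily long distances and that the energy current changes sign. They read this as an accumulation of energy in vortical rings of width of order $R$. We know of no later determination of $\Psi_0$.

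We obtain a different answer. If $\iota$ is the energy injection rate and all the energy is retained, the velocity correlation and the energy current are
$$
C_t(\delta)\simeq\frac{2\iota t}{\cosh^2(\delta/2R)},\qquad \Theta(\delta)=\iota R\tanh\frac{\delta}{2R}.\tag{1.1}
$$
The condensate is a harmonic flow, free of both divergence and vorticity. Three statements support this conclusion.

- **Statement I** is kinematic. It excludes the ring asymptotics for any viscous term and any order of limits. It also bounds the deviation from the shape (1.1) by the enstrophy.
- **Statement II** derives that shape, with an error uniform in the distance, from the energy and enstrophy balances.
- **Statement III** proves for periodic flows that the energy does grow linearly, although the force has no harmonic component. It makes no assumption on the statistics of the solution.

Harmonic flows on $\mathbb H$ are known as a source of non-uniqueness [4, 5], and were set aside in [3] for that reason. Their coupling to vorticity on closed surfaces is described in [6, 7]. The idea that a strong mean flow absorbs the energy of the fluctuations that it shears belongs to the quasi-linear theory of flat condensates [8]. Our use of $H^1$ eigenfunctions comes from the theory of passive scalars in a prescribed steady flow [9, 10]. Here the advecting flow is created by the vorticity and keeps changing, which requires a further argument.

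The scope of the dynamical results should be made clear. The viscous operator of [3] contains a drag that bounds the energy at fixed viscosity. In [3] the drag disappears because the viscosity is sent to zero first. We remove the drag and keep the viscosity, and we do not prove that the two procedures agree at long times. Moreover, in Statement III time goes to infinity before the period does.

Sec. 2 contains the kinematics and Sec. 3 identifies the growing mode. Sec. 4 formulates Statement III, which is proved in Secs. 5–7. Sec. 8 evaluates the growth rate and Sec. 9 treats the flux relation. Three Appendices contain technical steps.

## 2. Harmonic analysis of velocity correlations

We set $R=1$. A random field is called *homogeneous* if its law is invariant under all orientation-preserving isometries of $\mathbb H$. We write $\Delta\le0$ for the Hodge Laplacian and $\perp$ for rotation by a right angle.

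Let $v$ be homogeneous, incompressible and continuous in mean square, with vorticity $\omega$. For points $y,y'$ at distance $\delta$, put
$$
C(\delta)=\langle v(y)\diamond v(y')\rangle,\qquad x=\cosh\delta,
$$
where $\diamond$ is the scalar product after parallel transport along the geodesic. The invariant part $\Psi(x)$ of the stream function covariance is related to $C$ by [3, Sec. 6]
$$
C=-(x+1)\big((x-1)\Psi'\big)'.\tag{2.1}
$$
Since $\Psi'$ is bounded at $x=1$, this determines $\Psi$ up to a constant.

We decompose $v$ in the usual way for homogeneous fields [11]. The isometries act unitarily on the Hilbert space spanned by the components of $v$, and the Casimir operator acts on $v$ as $-\Delta$. Its spectral resolution writes $v$ as an integral of uncorrelated incompressible fields with invariant covariances and with $-\Delta v=\lambda v$. For each of them, integration by parts gives $\lambda\langle|v|^2\rangle=\langle\omega^2\rangle$, so $\lambda\geq0$.

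Let $P_\lambda$ be the spherical function,
$$
\big((x^2-1)P_\lambda'\big)'=-\lambda P_\lambda,\quad P_\lambda(1)=1,\qquad\text{and put}\quad I_\lambda(x)=\int_1^xP_\lambda .
$$
One has $|P_\lambda|\le1$ for $\lambda\ge0$, and $P_\lambda(x)\to0$ at infinity for $\lambda>0$. An eigenfield with $\langle|v|^2\rangle=1$ has
$$
-\Psi'=\frac{I_\lambda}{x^2-1},\qquad C=K_\lambda\equiv P_\lambda-\frac{I_\lambda}{x+1}.\tag{2.2}
$$
Indeed, for $\lambda>0$ it has the homogeneous stream function $-\omega/\lambda$, whose covariance is $P_\lambda/\lambda$.

For $\lambda=0$ the field is harmonic. Write $C=C_\parallel+C_\perp$ for the longitudinal and transverse parts. The vanishing of the divergence and of the curl gives
$$
C_\perp=\partial_\delta(\sinh\delta\,C_\parallel),\qquad C_\parallel=\partial_\delta(\sinh\delta\,C_\perp).
$$
Hence $C=\partial_\delta(\sinh\delta\,C)$, so that
$$
K_0=\frac2{1+x}=\cosh^{-2}\frac\delta2 .
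$$
This agrees with (2.2), since $P_0=1$.

A general field therefore has a positive spectral measure $\mu$ on $[0,\infty)$, with
$$
C=\int K_\lambda\,d\mu,\qquad-\Psi'=\int\frac{I_\lambda}{x^2-1}\,d\mu .\tag{2.3}
$$
The moments of $\mu$ of order $0,1,2$ are $\langle|v|^2\rangle$, $\langle\omega^2\rangle$, $\langle|\nabla\omega|^2\rangle$.

We have $|I_\lambda|\le x-1$, and $I_\lambda/x\to0$ for $\lambda>0$. Also $|K_\lambda|\le1$, since $K_\lambda$ is a normalized correlation. Dominated convergence thus gives the behavior of (2.3) at infinity. Finally, an integration by parts yields
$$
K_\lambda-K_0=\frac1{x+1}\int_1^x(x'+1)P_\lambda'(x')\,dx',\qquad (x+1)|P_\lambda'|=\frac{\lambda|I_\lambda|}{x-1}\le\lambda .
$$
So $|K_\lambda-K_0|\le\lambda(x-1)/(x+1)$, and we have proved the following.

**Statement I.** *Every homogeneous incompressible field that is continuous in mean square satisfies*
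$$
\lim_{\delta\to\infty}C(\delta)=0,\qquad|\Psi'(x)|\le\frac{\langle|v|^2\rangle}{1+x},\qquad\lim_{x\to\infty}x\Psi'(x)=-\mu(\{0\}),\tag{2.4}
$$
*and, at every distance,*
$$
\Big|C(\delta)-\frac{\langle|v|^2\rangle}{\cosh^2(\delta/2)}\Big|\le\langle\omega^2\rangle\tanh^2\frac\delta2 .\tag{2.5}
$$

The growing mode postulated in [3] is a continuous limit of covariances divided by $t$. It is therefore itself the covariance of a homogeneous Gaussian field, and (2.4) applies to it. The proposal of [3, Sec. 12.3] is
$$
\Psi_0'\approx\frac{A\ln x+B}{x},\qquad A=\iota,\quad B=-\iota,
$$
for which the correlation tends to $-\iota$ at infinity. By (2.4), $A$ must vanish. The persistent anticorrelation, on which the ring picture was based, cannot occur. Furthermore, $-B$ is the mean square of the harmonic part of the mode, so a logarithm in $\Psi_0$ already requires harmonic flows.

## 3. The growing mode

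Consider the equation
$$
\partial_tv+\nabla_vv+\nabla p=\nu\Delta v-\alpha v+f,\qquad\operatorname{div}v=0,\tag{3.1}
$$
where $f$ is white in time and injects energy and enstrophy at rates $\iota$ and $\eta$. For a homogeneous flow on which the pressure does no mean work, the balances are
$$
\begin{aligned}
\tfrac12\partial_t\langle|v|^2\rangle&=\iota-\nu\langle\omega^2\rangle-\alpha\langle|v|^2\rangle,\\
\tfrac12\partial_t\langle\omega^2\rangle&=\eta-\nu\langle|\nabla\omega|^2\rangle-\alpha\langle\omega^2\rangle .
\end{aligned}\tag{3.2}
$$
The operator $\Delta+2\,\mathrm{Ric}$ used in [3] corresponds to $\alpha=2\nu$. Starting from rest, the energy then stays below $\iota/4\nu$. Unbounded growth at fixed parameters needs $\alpha=0$, which we assume from now on.

Starting from rest, we have $\langle|v|^2\rangle\le2\iota t$. The Schwarz inequality for $\mu$ gives $\langle\omega^2\rangle^2\le2\iota t\,\langle|\nabla\omega|^2\rangle$, and hence
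$$
\partial_t\langle\omega^2\rangle\le2\eta-\frac{\nu\langle\omega^2\rangle^2}{\iota t}.
$$
The right side is negative whenever $\langle\omega^2\rangle$ exceeds the increasing function $(2\iota\eta t/\nu)^{1/2}$, so it never does. We insert this bound into (2.5).

**Statement II.** *Let $\nu>0$, and let a homogeneous flow start from rest and obey (3.2), even with $\le$ in place of equality. Then*
$$
\sup_\delta\Big|C_t(\delta)-\frac{\langle|v(t)|^2\rangle}{\cosh^2(\delta/2)}\Big|\le\Big(\frac{2\iota\eta t}{\nu}\Big)^{1/2}.\tag{3.3}
$$
*In particular, if $\langle|v|^2\rangle/2t\to\iota_0$, then the growing mode exists and equals*
$$
\Psi_0(x)=-2\iota_0\ln\frac{1+x}2+\mathrm{const}.\tag{3.4}
$$

For the periodic flows considered below, (3.2) is Itô's formula. Since (3.3) does not involve the period, it also holds for every infinite-volume limit of their correlation functions.

If $\mu$ has no mass in an interval $(0,\lambda_1)$, then (3.2) gives $\langle\omega^2\rangle\le\eta/\nu\lambda_1$. The error in (3.3) is then bounded in both time and distance. This rules out, for such flows, the term $x^{1/3}$ proposed in [3] for $\Psi_{stat}$, which by (2.1) would make $C$ unbounded in $\delta$.

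If $\nu\to0$ is taken first, (2.3) shows that (3.4) holds precisely when the growing mode carries no vorticity. That is the counterpart of the saturation of the enstrophy spectrum in the flat cascade. We do not prove it in that order of limits.

## 4. Navier–Stokes equation for periodic flows

Let $\Gamma\subset PSL(2,\mathbb R)$ be discrete, with $X=\Gamma\backslash\mathbb H$ compact. We consider $\Gamma$-periodic fields. If $\Gamma$ has torsion, we regard them as symmetric fields on a closed surface covering $X$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ of the area measure normalized to one.

Moving a periodic field by an independent uniformly distributed element of $\Gamma\backslash PSL(2,\mathbb R)$ gives a homogeneous field on $\mathbb H$, with $\langle|v|^2\rangle=\mathbb E\|v\|^2$. Secs. 2 and 3 apply to it.

An incompressible periodic field splits orthogonally as $v=u+h$. Here $h$ is harmonic, and $u$ is co-exact, meaning that it has a periodic stream function. If $\lambda_1$ is the first positive eigenvalue of $-\Delta$ on periodic functions, then
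$$
\lambda_1\|u\|^2\le\|\omega\|^2\le\lambda_1^{-1}\|\nabla\omega\|^2 .
$$

Harmonic fields are gradients on $\mathbb H$, so (3.1) needs a condition at infinity [4, 5]. We fix a subspace $\mathcal H\ne\{0\}$ of the finite-dimensional space of periodic harmonic fields and require
$$
h\in\mathcal H,\qquad\nabla p\perp\mathcal H .
$$
For every such choice the pressure does no work. Taking all harmonic fields means that *the pressure is periodic*, and gives the usual equation on $X$. A smaller $\mathcal H$ holds some of the fluxes at zero.

We take $f\,dt=\sum_kf_k\,d\beta_k$, with independent Brownian motions $\beta_k$ and co-exact fields $f_k$ that are square-summable in every Sobolev norm. With $g_k=\operatorname{curl}f_k$,
$$
\iota=\tfrac12\sum\|f_k\|^2,\qquad\eta=\tfrac12\sum\|g_k\|^2 .
$$
The force is *nondegenerate* if the $f_k$ span a dense subspace of the smooth co-exact fields.

Since $\nabla_vv=\omega v^\perp+\frac12\nabla|v|^2$, Eq. (3.1) becomes (compare [6, 7])
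$$
d\omega+v\cdot\nabla\omega\,dt=\nu\Delta\omega\,dt+\sum g_k\,d\beta_k,\qquad\dot h=-\mathsf P_{\mathcal H}(\omega v^\perp),\tag{4.1}
$$
where $\mathsf P_{\mathcal H}$ is the orthogonal projection.

The standard two-dimensional theory [12, Ch. 2] applies on finite time intervals. Solutions are global, unique, Markovian, and smooth in space for $t>0$. For $T>0$, the field $v(T)\in H^1$ depends continuously on $v(0)\in L^2$ and on the path $\sum f_k\beta_k\in C([0,T];H^3)$. The energy $E=\frac12\|v\|^2$ and the enstrophy $Z=\frac12\|\omega\|^2$ obey
$$
\begin{aligned}
dE&=(\iota-\nu\|\omega\|^2)\,dt+\sum(u,f_k)\,d\beta_k,\\
dZ&=(\eta-\nu\|\nabla\omega\|^2)\,dt+\sum(\omega,g_k)\,d\beta_k .
\end{aligned}\tag{4.2}
$$
The second equation bounds all moments of $Z(t)$ uniformly in $t$, as well as those of its supremum over a bounded interval. These bounds do not depend on $h(0)$.

For a harmonic field $e\neq0$, let $\Pi_e$ be the orthogonal projection onto the functions invariant under its flow. Define
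$$
\eta(e)=\tfrac12\sum\|\Pi_eg_k\|^2,\qquad\eta_{\mathcal H}=\sup_{0\ne e\in\mathcal H}\eta(e),\qquad a=\iota-\frac{\eta_{\mathcal H}}{\lambda_1}.\tag{4.3}
$$
Thus $\eta(e)$ is the enstrophy input that survives averaging along streamlines. The number $a$ depends only on the force and the geometry.

**Statement III.** *Suppose that the force is nondegenerate and that $a>0$. Then for every $\nu>0$ and every initial velocity in $H^1$ with $h(0)\in\mathcal H$, almost surely*
$$
a\le\liminf_{t\to\infty}\frac{E(t)}t\le\limsup_{t\to\infty}\frac{E(t)}t\le\iota .\tag{4.4}
$$
*The same bounds hold for the mean energy, and*
$$
\limsup_{t\to\infty}\ \sup_\delta\Big|\frac{C_t(\delta)}{2t}-\frac{\iota}{\cosh^2(\delta/2)}\Big|\le\iota-a .\tag{4.5}
$$

## 5. Transport by a harmonic flow

Let $\Phi_s$ be the flow of a harmonic field $e\ne0$, and let $U^e_s\theta=\theta\circ\Phi_{-s}$ be the associated unitary group. We need two facts about it.

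### 5.1 Functions that are not mixed

The first fact is that, for $\theta\in L^2$,
$$
\sup_{r>0}\frac1r\int_0^r\|\nabla U_s^e\theta\|^2ds<\infty\quad\Longrightarrow\quad U^e_s\theta=\theta\ \text{ for all }s.\tag{5.1}
$$
We may work on a closed surface, of genus at least two.

The reduction to eigenfunctions follows [9]. Let $\theta_c$ be the component of $\theta$ in the continuous spectrum of $U$, and let $Q_N$ project onto the eigenvalues of $-\Delta$ below $N^2$. Then
$$
\|\theta_c\|^2=(U_s\theta,U_s\theta_c)\le\|\theta\|\,\|Q_NU_s\theta_c\|+N^{-1}\|\nabla U_s\theta\|\,\|\theta_c\| .
$$
By Wiener's theorem, the time average of the first term on the right tends to zero. Letting $N\to\infty$ gives $\theta_c=0$.

Each eigencomponent of $\theta$ is a limit of averages of $U_s\theta$ with weights of modulus one, so it belongs to $H^1$. It remains to show that an $H^1$ function with $\theta\circ\Phi_s=e^{i\kappa s}\theta$ and $\kappa\ne0$ vanishes.

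Let $\phi$ and $\psi$ be a local potential and stream function of $e$. In a flow box, $\theta=e^{i\kappa s}F(\psi)$ with $F$ in $H^1$ of an interval. So $\theta$ is continuous away from the zeros of $e$.

These zeros are saddles. Take transversals to an incoming separatrix and to an adjacent outgoing one. The passage time between them is continuous and tends to infinity as the starting point approaches the separatrix. The values of $\theta$ at both ends converge, while the phase factor relating them does not. Hence $\theta$ vanishes on all separatrices.

The complement of the closure of the separatrices is a finite union of cylinders of closed streamlines [13, §11]. On such a cylinder the metric is $\rho\,(d\phi^2+d\psi^2)$ with $\rho=|e|^{-2}$. Curvature $-1$ means that
$$
(\partial_\phi^2+\partial_\psi^2)\ln\rho=2\rho .\tag{5.2}
$$
All streamlines of the cylinder have the same circulation $\oint d\phi$, and their period is $\mathcal P(\psi)=\oint\rho\,d\phi$. Therefore
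$$
\mathcal P''=\oint(\partial_\phi^2+\partial_\psi^2)\rho\,d\phi=\oint\Big(2\rho^2+\frac{\rho_\phi^2+\rho_\psi^2}{\rho}\Big)d\phi>0 .
$$
The function $\theta$ can be nonzero only where $\kappa\mathcal P\in2\pi\mathbb Z$. By strict convexity, this happens on at most countably many streamlines. This proves (5.1).

### 5.2 Finite averages

Put
$$
\eta_L(e)=\frac12\sum_k\Big\|\frac1L\int_0^LU_s^eg_k\,ds\Big\|^2=\frac1{L^2}\int_0^L(L-s)\sum_k(U^e_sg_k,g_k)\,ds .\tag{5.3}
$$
This is continuous in $e$, is at least $\eta(e)$, and tends to $\eta(e)$ by the mean ergodic theorem. In particular, $\eta(e)$ is upper semicontinuous. The second fact is
$$
\limsup_{L\to\infty}\ \sup_{e\in\mathcal H,\ \|e\|=1}\eta_L(e)\le\eta_{\mathcal H}.\tag{5.4}
$$
Indeed, $L\sqrt{\eta_L}$ is subadditive in $L$, so that
$$
\sqrt{\eta_L}\le\sqrt{\eta_{L'}}+\frac{L'}{L}\sqrt\eta .
$$
Given $\epsilon>0$, each unit $e$ has a neighborhood on which $\eta_{L'}<\eta_{\mathcal H}+\epsilon$ for some $L'$. A finite cover of the unit sphere gives (5.4).

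## 6. Vorticity in a strong condensate

We now show that a strong harmonic flow suppresses the dissipation of energy. *Given $T$ and $z$, there is $M_0$ such that $Z(0)\le z$ and $\|h(0)\|\ge M_0$ imply*
$$
\nu\lambda_1\,\mathbb E\int_0^T\|\omega\|^2dt\le Z(0)+\eta_{\mathcal H}T+1 .\tag{6.1}
$$

One cannot simply project (4.1) with $\Pi_h$, because the direction of $h$ moves and $\Pi_e$ is discontinuous in $e$. We average the equation over a short time window instead.

Take any sequence of initial data with $Z(0)\le z$ and $M=\|h(0)\|\to\infty$. Fix $L$, put $\tau=L/M$, and denote by a bar the average over $s\in[t,t+\tau]$. In this section, "measure" and $L^p$ norms of random functions of time refer to $\mathbb P\otimes dt$ on $[0,T]$. Constants $c$ do not depend on $M$.

### 6.1 Freezing the flow

The variable $Y=1+\sup_{t\le T+1}\|\omega\|$ has bounded moments, and $\mathbb E\int_0^{T+1}\|\nabla\omega\|^2dt\le c$.

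All norms on $\mathcal H$ are equivalent and $h\cdot h^\perp=0$, so (4.1) gives $|\partial_t\|h\||\le c\|\omega\|^2$. Hence
$$
\big|\,\|h(t)\|-M\big|\le cY^2,\qquad\|\dot h\|\le cMY^3 .
$$
Agmon's inequality gives $\|u\|_\infty\le c\|\omega\|^{1/2}\|\nabla\omega\|^{1/2}$. So for $t\le s\le T+1$,
$$
\|v(s)-h(t)\|_\infty\le cY^3\big(1+M(s-t)+\|\nabla\omega(s)\|^{1/2}\big).\tag{6.2}
$$

Let $S$ be the contraction semigroup generated by $\nu\Delta-h(t)\cdot\nabla$. It is determined by the past at time $t$. Duhamel's formula reads
$$
\omega(s)=S_{s-t}\,\omega(t)+\sum_k\int_t^sS_{s-r}g_k\,d\beta_k(r)-\int_t^sS_{s-r}\big[(v(r)-h(t))\cdot\nabla\omega(r)\big]dr .\tag{6.3}
$$
We call the middle term $\zeta_t(s)$. It satisfies $\mathbb E\|\zeta_t(s)\|^2\le2\eta(s-t)$.

For $e=h(t)/M$ we also have
$$
S_{s/M}-U^e_s\to0\quad\text{strongly, uniformly for bounded }e\text{ and }s.\tag{6.4}
$$
On smooth functions this is the energy estimate with diffusivity $\nu/M$, and it extends by density.

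### 6.2 Absence of fast oscillations

We claim that
$$
O(t)\equiv\overline{\|\omega(s)-\omega(t)\|^2}\ \to\ 0\quad\text{in every }L^p,\ p<\infty .\tag{6.5}
$$
Since $O\le4Y^2$, convergence in measure suffices.

By Chebyshev's inequality and the Hardy–Littlewood maximal inequality, outside a set of measure $c/\Lambda$ the four quantities
$$
Y,\qquad\|\nabla\omega(t)\|^2,\qquad\sup_{0<r\le1}\frac1r\int_t^{t+r}\|\nabla\omega\|^2,\qquad M\int_0^\infty e^{-s}\|\zeta_t(t+s/M)\|^2ds
$$
are all at most $\Lambda$.

Suppose that (6.5) fails. For a large fixed $\Lambda$ and along a subsequence, we can then choose for each $M$ a sample and a time $t$ at which these bounds hold and $O(t)\ge\epsilon>0$. By compactness we may assume that $\omega(t)\to\theta$ in $L^2$ and that $h(t)/M\to e$ with $\|e\|=1$.

On the time scale $1/M$, the last two terms of (6.3) tend to zero, the last one by (6.2). Hence $\omega(t+s/M)\to U_s^e\theta$ in $L^2$, locally in $s\geq0$. By lower semicontinuity,
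$$
\frac1r\int_0^r\|\nabla U_s^e\theta\|^2ds\le\Lambda\qquad\text{for all }r>0.
$$
Now (5.1) gives $U^e_s\theta=\theta$. Thus $O(t)\to0$, a contradiction.

### 6.3 Averaged enstrophy balance

Averaging (4.1), we get
$$
\partial_t\bar\omega+\operatorname{div}(\bar v\bar\omega+J)=\nu\Delta\bar\omega+\xi,
$$
where
$$
J=\overline{(v(s)-h(t))(\omega(s)-\bar\omega)},\qquad\xi=\frac1\tau\sum_kg_k\big(\beta_k(t+\tau)-\beta_k(t)\big).
$$
The function $\bar\omega$ is differentiable in time, so ordinary calculus gives
$$
\nu\int_0^T\|\nabla\bar\omega\|^2dt\le\tfrac12\|\bar\omega(0)\|^2+\int_0^T(\nabla\bar\omega,J)\,dt+\int_0^T(\bar\omega,\xi)\,dt .\tag{6.6}
$$

The mean of the first term on the right is at most $Z(0)+\eta\tau$.

For the second term,
$$
\|J\|^2\le\overline{\|v(s)-h(t)\|_\infty^2}\;O(t).
$$
The first factor is bounded in $L^{3/2}$ by (6.2), and the second tends to zero in $L^3$. Since $\|\nabla\bar\omega\|$ is bounded in $L^2$, the mean of this term tends to zero.

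In the third term we insert the three parts of (6.3).

- The first part is independent of $\xi(t)$ and contributes zero mean.
- By (6.2), the norm of the last part is at most $c\tau Y^3\big(1+\overline{\|\nabla\omega\|^{3/2}}\big)$, which is $O(\tau)$ in $L^{5/4}$. As $\|\xi\|$ is $O(\tau^{-1/2})$ in $L^5$, its contribution tends to zero.
- By the Itô isometry, the middle part contributes at time $t$
$$
\mathbb E\,\frac1{L^2}\int_0^L(L-s)\sum_k(S_{s/M}g_k,g_k)\,ds .
$$

The expression under the last expectation is bounded by $\eta$. By (6.4) and (5.3), it differs from $\eta_L(h(t)/\|h(t)\|)$ by a quantity that tends to zero in probability.

Finally, $\|\nabla\bar\omega\|^2\ge\lambda_1\|\bar\omega\|^2$ and $\|\bar\omega-\omega\|^2\le O(t)$. Therefore (6.6) gives
$$
\limsup_{M\to\infty}\Big(\nu\lambda_1\mathbb E\int_0^T\|\omega\|^2dt-Z(0)\Big)\le T\sup_{e\in\mathcal H,\,\|e\|=1}\eta_L(e).
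$$
Letting $L\to\infty$ and using (5.4) proves (6.1).

## 7. Growth of the condensate

Put $Z_*=\eta/2\nu\lambda_1$. Choose $T$ so large that $e^{-2\nu\lambda_1T}\le\frac12$ and
$$
d\equiv aT-\frac{1+4Z_*}{\lambda_1}>0 .
$$
An index $n$ refers to time $nT$, and $\mathbb E_n$ is the expectation given the past at that time. Let $D_n=\nu\int_{nT}^{(n+1)T}\|\omega\|^2dt$. From (4.2),
$$
\mathbb E_nZ_{n+1}\le\tfrac12Z_n+Z_*,\qquad\lambda_1\mathbb E_nD_n\le Z_n+\eta T .\tag{7.1}
$$

Take $M_0$ from (6.1) with $z=\eta T$. We use (6.1) when $Z_n\le\eta T$ and (7.1) otherwise. This gives
$$
\lambda_1\mathbb E_nD_n\le2Z_n+\eta_{\mathcal H}T+1\qquad\text{if }\|h_n\|\ge M_0 .
$$

Consider $V=E-4Z/\lambda_1$, which satisfies $V\le\frac12\|h\|^2$. In its mean increment the terms proportional to $Z_n$ cancel, leaving
$$
\mathbb E_nV_{n+1}-V_n\ge d\qquad\text{whenever }V_n\ge V_*\equiv\tfrac12M_0^2 .\tag{7.2}
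$$

Let $N_n=\sum_{j<n}(V_{j+1}-\mathbb E_jV_{j+1})$. By (4.2), the increments of this martingale have variances bounded by a constant $c$ that is independent of $j$ and of $h(0)$, and uniform for bounded $Z(0)$. Hence $N_n/n\to0$ almost surely. The Hájek–Rényi–Chow inequality [14] gives
$$
\mathbb P\big(|N_n|\ge\Lambda+nd\ \text{ for some }n\big)\le\sum_{j\ge1}\frac c{(\Lambda+jd)^2}.
$$
For large $\Lambda$ this is at most $\frac12$. Outside that event, if $V_0\ge V_*+\Lambda$, then (7.2) and induction show that $V_n\ge V_*$ for all $n$.

Put $z_0=2Z_*+1$. We have shown that, for some $M_1$, a flow with $Z(0)\le z_0$ and $\|h(0)\|\ge M_1$ satisfies $V_n\geq V_*$ for all $n$ with probability at least $\frac12$. Appendix A shows that such a state is reached in time $T$, with probability bounded below, from all the other states with $Z\le z_0$.

Let $\mathcal A$ be the event that $V_n\ge V_*$ for all large $n$. Its conditional probability at time $nT$ is thus bounded below whenever $Z_n\le z_0$. By (7.1), $Z_n$ has drift at most $-\frac12$ above $z_0$, so $Z_n\le z_0$ infinitely often. Lévy's zero-one law gives $\mathbb P(\mathcal A)=1$.

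Consequently, almost surely,
$$
\liminf\frac{E_n}{n}\ge\liminf\frac{V_n}{n}\ge d .
$$
The martingale in the energy balance has variance $O(t)$, so almost surely
$$
E(t)=\iota t-\nu\int_0^t\|\omega\|^2ds+o(t).
$$
This gives the upper bound in (4.4). Since the integral is monotone, it also extends the lower bound from the times $nT$ to all times: $\liminf E(t)/t\ge d/T$. Letting $T\to\infty$ proves (4.4).

For the mean energy, the lower bound follows by Fatou's lemma and the upper one from (4.2). Since $\mathbb E\|\omega\|^2$ is bounded, (2.5) gives (4.5). This completes the proof of Statement III.

## 8. The growth rate

We now verify the condition $a>0$ in four settings. Adding a sufficiently weak independent nondegenerate force changes $\iota$ and $\eta_{\mathcal H}$ arbitrarily little. Such an addition is understood in the first two.

### 8.1 Periodic pressure on an arbitrary surface

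*On every closed hyperbolic surface, with periodic pressure, forcing a lowest mode gives $a>0$.*

Let $-\Delta g_1=\lambda_1g_1$. Then
$$
2\lambda_1a=\|g_1\|^2-\sup_e\|\Pi_eg_1\|^2 .
$$
By upper semicontinuity the supremum is attained, so it suffices to show that $g_1$ is not invariant under any $e\neq0$.

Otherwise $g_1=F(\psi)$ locally, and $F''(\psi)|e|^2=-\lambda_1F(\psi)$. Then $|e|$ is constant along streamlines on the dense set where $g_1\ne0$, and hence everywhere. This is impossible on a separatrix.

### 8.2 Periodic pressure and short-scale forcing

*Let $X$ be a hyperbolic torus with cone points, with periodic pressure. For every $\epsilon>0$ there are forces at arbitrarily short scales with $a\ge(1-\epsilon)\iota$.*

An example is given by the flows on a surface of genus two that are symmetric under an involution with two fixed points.

Write the metric as $\rho\,|dw|^2$, with $w$ a flat coordinate on the torus. The function $\rho^{-1}$ is smooth and periodic on $\mathbb H$. The harmonic fields are $e=\rho^{-1}\,b\cdot\partial_w$, with constant $b\in\mathbb R^2$.

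Force the stream functions $|k|^{-2}\cos(k\cdot w)$ for all primitive wave vectors with $k_1\le|k|\le k_2$. Then $g_k=-\rho^{-1}\cos(k\cdot w)$ has bounded norm, while $\|f_k\|^2=c|k|^{-2}$ by conformal invariance.

If $k\cdot b\ne0$, then
$$
g_k=-\frac{e\cdot\nabla\sin(k\cdot w)}{k\cdot b},
$$
so $\Pi_eg_k=0$. At most two primitive vectors are orthogonal to $b$. Hence $\eta_{\mathcal H}$ is bounded independently of $k_1$ and $k_2$. On the other hand, for any fixed $k_1$, the sum $\iota=\frac c2\sum|k|^{-2}$ diverges as $k_2\to\infty$.

### 8.3 Isotropic forcing in the limit of large period

Take the Gaussian force of [3], with a smooth radial stream function covariance $\mathcal C$ supported at distances at most $\ell\le1$. Assume that its spherical transform $\hat{\mathcal C}(\lambda)$ is positive for $\lambda>0$. Such functions exist for every $\ell$: sum the convolution squares of shrinking radial bumps with rapidly decreasing weights.

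Periodizing $\mathcal C$ gives a nondegenerate force on $X$, with $f_k=\hat{\mathcal C}(\lambda_k)^{1/2}\nabla^\perp\varphi_k$ for the area-normalized eigenfunctions $\varphi_k$. Let $\sigma$ be the length of the shortest closed geodesic. On each disc of radius below $(\sigma-1)/2$, this force has exactly the law of the force on the plane. For $\sigma>4$ it has, in particular, the same $\iota$ and $\eta$.

There are closed surfaces $X_n$ with $\sigma_n\to\infty$ and $\lambda_1$ bounded below, for example the principal congruence covers of a compact arithmetic surface defined over $\mathbb Q$ [15, 16].

*On such surfaces, one can choose $\mathcal H_n$ so that*
$$
\frac{\dim\mathcal H_n}{2\,\mathrm{genus}(X_n)}\to1,\qquad a_n\to\iota .\tag{8.1}
$$
Only a vanishing fraction of the fluxes is constrained. By (4.5), the correlation (1.1) holds in the limit $t\to\infty$, then $n\to\infty$, at every viscosity.

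To prove (8.1), let $q(e)=\|e\|/\|e\|_{L^1}$. Appendix B shows that, for $\sigma>4$ and with an absolute constant $c$,
$$
\eta(e)\le\eta\,q(e)^2\Big(\frac{16}{\lambda_1\ln\sigma}+\frac c{\sqrt\sigma}\Big).\tag{8.2}
$$
Appendix C gives, for each $\epsilon>0$, a subspace of relative codimension at most $\epsilon$ on which $q\le q_\epsilon$, with $q_\epsilon$ independent of the surface. It suffices to let $\epsilon_n\to0$ so slowly that $q_{\epsilon_n}^2=o(\ln\sigma_n)$.

### 8.4 One free flux

*On every closed hyperbolic surface, for almost every line $\mathcal H$ and every force, $a=\iota$.*

By [17], the directional flow of a holomorphic 1-form is uniquely ergodic in almost every direction. Ergodicity is preserved by a time change, so the flow of almost every $e$ is ergodic. Then $\Pi_eg_k=0$, because $g_k$ has mean zero.

For a nondegenerate force, $E(t)/t\to\iota$ almost surely. The fraction of the injected energy that is dissipated tends to zero, however large $\nu$ is.

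## 9. Flux relation

Consider a periodic flow as in Statement III, and define the third-order transfer
$$
\mathcal T_t(\delta)=-\langle(\nabla_vv)(y)\diamond v(y')\rangle .
$$
The circular mean of a parallel-transported eigenfield solves a regular radial equation, and equals $K_\lambda(\delta)$ times the value at the center. Thus $C_t=\mathbb E(v,K_{-\Delta}v)$.

The field $K_{-\Delta}v$ is incompressible and has its harmonic part in $\mathcal H$, so it is orthogonal to $\nabla p$. Itô's formula gives
$$
\partial_tC_t=2\mathcal T_t-2\nu\int\lambda K_\lambda\,d\mu_t+\mathcal G,
$$
where $\mathcal G$ is the correlation of the force.

The viscous term is bounded in absolute value by $2\nu\langle\omega^2\rangle$, whose long-time average is at most $2(\iota-a)$. Together with (4.5), this yields
$$
\limsup_{t\to\infty}\ \sup_\delta\Big|\frac1t\int_0^t\mathcal T_s\,ds-\frac\iota{\cosh^2(\delta/2)}+\frac{\mathcal G}2\Big|\le2(\iota-a).\tag{9.1}
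$$

The intrinsic energy current of [3, Sec. 9] is
$$
\Theta=\frac1{2\sinh\delta}\int_1^x(1+x')\,\mathcal T\,dx' .
$$
In the limit of Sec. 8.3, the right side of (9.1) vanishes, and $\mathcal G$ is bounded by $2\iota$ and supported in $\delta\le\ell$. For $\delta>\ell$ the time-averaged current is therefore
$$
\Theta(\delta)=\iota\tanh\frac\delta2+O\Big(\frac{\iota\ell^2}{\sinh\delta}\Big).\tag{9.2}
$$

The leading term is $\iota$ times the area of a disc divided by its circumference. So is the flat current $\iota\delta/2$. The saturation of (9.2) beyond the curvature radius thus reflects the geometry of large discs, and the leading term never changes sign.

## 10. Conclusions

At fixed viscosity, energy that accumulates linearly on the hyperbolic plane is stored in irrotational motion. The correlation of that motion is positive, decays exponentially beyond the curvature radius, and has a shape independent of the force. The ring asymptotics proposed in [3] is incompatible with positivity of the covariance.

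For periodic flows we derived the accumulation from the equations. A fluctuation eventually creates a strong harmonic flow. Negative curvature forces that flow to shear the injected vorticity, so that the enstrophy is dissipated while energy is retained. The condensate then keeps growing.

Three questions remain open. The first is the order of limits $\nu\to0$ before $t\to\infty$, for which we have only Statement I. The second is the onset of growth from rest on the infinite plane, since our waiting time is not uniform in the period. The third is the removal of the last flux constraints in Sec. 8.3. By Statement III, it would follow from the purely geometric fact that $\sup_e\eta(e)\to0$ along some sequence of surfaces with a uniform spectral gap.

## Appendices

### A. Reaching a large harmonic field

We show that, for given $T$, $z_0$ and $M_1$, the probability of the event
$$
\|\omega(T)\|<1,\qquad\|h(T)\|>M_1\tag{A.1}
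$$
is bounded below over the data with $Z(0)\le z_0$ and $\|h(0)\|\le M_1$.

These data form a compact set in $L^2$, and (A.1) is open in $H^1$. By the continuity recalled in Sec. 4, the probability is lower semicontinuous in the data. So it suffices to prove that it is positive for each datum. By nondegeneracy, every continuous path of smooth co-exact fields starting at zero is in the support of the noise. Hence it suffices to realize (A.1) with one such path.

First, there is a co-exact field $u_*$, with vorticity $\omega_*$, such that
$$
h_*\equiv\mathsf P_{\mathcal H}(\omega_*u_*^\perp)\ne0 .
$$
To see this, take $0\ne e\in\mathcal H$. Then
$$
(e,\omega_*u_*^\perp)=(e,\nabla_{u_*}u_*)=-(\nabla_{u_*}e,u_*).
$$
The tensor $\nabla e$ is symmetric, and it is not identically zero because $\mathbb H$ has no nonzero parallel field. Choose a small disc away from the cone points, and a function $\vartheta$ such that $\nabla e(\nabla^\perp\vartheta,\nabla^\perp\vartheta)$ has a strict sign there. For a bump $\chi$ on that disc and small $\epsilon$, the field $u_*=\nabla^\perp(\epsilon\chi\cos(\vartheta/\epsilon))$ works.

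Now apply no force until time $T/3$, so that $v$ becomes smooth. From then on we may prescribe any continuous, piecewise smooth path $u(t)$. The field $h$ solves the linear equation in (4.1), and the vorticity equation defines the force.

Bring $u$ to zero at time $t_0=2T/3$. Then set
$$
u=b(t)u_*,\qquad b(t)=N^2\chi_0\big(N^3(t-t_0)\big),
$$
with $\chi_0$ a bump on $(0,1)$. The equation for $h$ becomes
$$
\dot h=-b\,\mathsf P_{\mathcal H}(\omega_*h^\perp)-b^2h_* .
$$
Since $\int|b|\,dt=O(1/N)$ and $\int b^2dt=N\int\chi_0^2$, we get
$$
h(T)=-Nh_*\int\chi_0^2+O(1),\qquad\omega(T)=0 .
$$
For large $N$ this satisfies (A.1).

### B. Returns of streamlines

We prove (8.2). Normalize $\|e\|=1$, write $q=q(e)$, and denote by $|\cdot|$ the normalized area of a set.

The kernel $\sum_kg_k(y)g_k(y')$ is bounded by $2\eta$ and vanishes at distances above 1. By the ergodic theorem,
$$
\eta(e)\le\eta\,\limsup_{L\to\infty}\frac1L\int_0^L\big|\{y:\ \mathrm{dist}_X(y,\Phi_sy)\le1\}\big|\,ds .
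$$

Fix $b>0$. The times at which the speed is below $b$ contribute at most $|\{|e|<b\}|$ to this average, because the flow preserves area.

For the other times, lift the streamline to $\mathbb H$. The potential $\phi$ is single-valued there and increases along the streamline at rate $|e|^2$. Let $m(y)$ be the maximum of $|e|$ on the unit disc around $y$. On each lift of that disc, $\phi$ varies by at most $2m(y)$. So the streamline spends a total time of at most $2m(y)/b^2$ in it at speed $\ge b$.

Distinct lifts are at least $\sigma-2$ apart. A streamline of length $l(y)$ therefore meets at most $1+l(y)/(\sigma-2)$ of them. We have $\|l\|\le L$ by invariance of the area, and $\|m\|\le c$ by interior elliptic estimates. Thus
$$
\eta(e)\le\eta\Big(|\{|e|<b\}|+\frac c{b^2\sigma}\Big).\tag{B.1}
$$

Take $k=\frac14\ln\sigma$ and $b=\sigma^{-1/4}/2q$, and put
$$
F=\min\big(k,\ \ln_+(|e|/b)\big).
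$$
By (5.2), $\Delta\ln|e|=-1$ away from the zeros of $e$, and $F$ vanishes near those zeros. Hence
$$
\|\nabla F\|^2=(\nabla F,\nabla\ln|e|)=(F,1)\le k .
$$
The Poincaré inequality then gives
$$
k^2\,|\{F=0\}|\,|\{F=k\}|\le\operatorname{Var}F\le k/\lambda_1 .
$$
By the Paley–Zygmund inequality, $|\{F=k\}|=|\{|e|\ge1/2q\}|\ge1/4q^2$. Therefore
$$
|\{|e|<b\}|\le\frac{16q^2}{\lambda_1\ln\sigma},
$$
and (B.1) becomes (8.2).

### C. Subspaces of non-concentrated harmonic fields

Kashin's theorem [18] states that for each $\epsilon>0$ there is a constant $c_\epsilon$ such that every $\mathbb R^N$ has a subspace of codimension at most $\epsilon N$ on which
$$
\Big(\frac1N\sum\xi_i^2\Big)^{1/2}\le\frac{c_\epsilon}N\sum|\xi_i| .
$$

Let $\sigma>4$, and let $y_1,\dots,y_N$ be a maximal $r$-separated set in $X$, with $r$ a small absolute constant. Its Voronoi cells have comparable areas, and $N\le c\,\mathrm{genus}(X)$.

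For harmonic $e$, interior estimates bound the $L^2$ norm of $y\mapsto\sup_{B(y,1)}|\nabla e|$ by $c\|e\|$. Replacing $|e|$ on each cell by $|e(y_i)|$ therefore makes an $L^2$ error of at most $cr\|e\|\le\frac12\|e\|$. Interior estimates also bound $|e(y_i)|$ by a constant times the mean of $|e|$ on $B(y_i,r/2)$. Hence
$$
\|e\|^2\le\frac cN\sum|e(y_i)|^2,\qquad\frac1N\sum|e(y_i)|\le c\,\|e\|_{L^1}.
$$

Take the preimage of a Kashin subspace under the map $e\mapsto(e(y_i))\in\mathbb R^{2N}$. It has codimension at most $c\,\epsilon\,\mathrm{genus}(X)$, and $q\le c\,c_\epsilon$ on it. Rescaling $\epsilon$ gives the subspace used in Sec. 8.3.
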